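\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage[noadjust]{cite}
\newcommand{\e}{\mathsf{E}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\di}{\mathsf{Var}}

\newtheorem*{cond1}{Condition}
\newtheorem*{thm0}{Theorem}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}{Corollary}
\newtheorem{lm1}{Lemma}

\title{A short proof of the strong Gaussian approximation for cumulative processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A cumulative process, in the sense of Smith \cite{Smith1955}, is one whose increments split at certain random times into independent and identically distributed cycles. Stopped sums, additive functionals of Markov chains with a recurrent state, and many input flows of queueing theory are of this kind. At the ends of its cycles such a process is a random walk, from which it inherits the law of large numbers and the central limit theorem \cite{Smith1955,GW}.

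Sharp strong approximation is harder to inherit. Koml\'{o}s, Major and Tusn\'{a}dy \cite{KMT,KMT2} coupled a centered random walk $Q_n$, whose steps have an exponential moment and variance $\sigma^2$, with a Wiener process $W$ so that
\begin{equation}\label{kmt}
\p\Bigl(\max_{k\leq n}|Q_k-\sigma W_k|\geq c\log n+x\Bigr)\leq ae^{-bx}.
\end{equation}
Zaitsev \cite{Zait} did the same for random vectors. When applied to the cycles, these theorems give a Wiener process evaluated at the number of cycles completed by time $t$. That number has fluctuations of order $t^{1/2}$, so replacing it by its mean produces an error of order $t^{1/4}$. Up to logarithmic factors, this is the rate of Horv\'{a}th \cite{Hor} for stopped sums. The problem, then, is to remove the random time change at only a logarithmic cost.

For renewal processes it was solved by Cs\"{o}rg\H{o}, Horv\'{a}th and Steinebach \cite{CHS}, and for sums stopped independently of the summands by Cs\"{o}rg\H{o}, Deheuvels and Horv\'{a}th \cite{CDH}. Merlev\`{e}de and Rio \cite{MerRio} treated bounded functionals of geometrically ergodic Markov chains. They replace the regeneration times by a Poisson process and then undo the Poisson time change by a dyadic construction, their Lemma 2.4. Bashtova and Shashkin \cite{BS} extended this method and proved the general result, Theorem \ref{main} below. Besides Zaitsev's theorem, their proof uses the Poisson coupling, a vector version of the Merlev\`{e}de--Rio lemma and the approximation theorems of \cite{CHS}. It splits the error into eight terms and treats large deviations separately. The later papers \cite{BSheavy,PB} also rest on the Merlev\`{e}de--Rio lemma, and we know of no earlier proof of Theorem \ref{main} that avoids it.

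In this paper we prove the theorem of Bashtova and Shashkin, in full generality, by the following observation. Approximate the centered increments over the cycles and the cycle lengths jointly by a Brownian motion $(B,A)$. Its last coordinate $A$ has positive drift and plays the role of physical time. Since $A$ is continuous, it reaches each level without overshoot. Hence the values of $B$ at the moments when $A$ first reaches $1,2,3,\ldots$ form a random walk, and this walk is \emph{indexed by physical time}. A second application of the theorem for i.i.d.\ summands gives the required Wiener process.

Apart from textbook facts we use only that theorem of Zaitsev. It amounts to the case of Theorem \ref{main} in which all cycles have length one, so that there is no time change, and any proof has to quote or reprove it. We need no Poisson process, no new dyadic construction and no estimates for the renewal process. The increments need not be decorrelated from the cycle lengths, and all values of $x$ are handled at once.

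The idea of passing through the hitting times of a Wiener process with drift, and approximating them by a new Wiener process, comes from the work on renewal processes \cite{CHS}; see also \cite{DS}. Brownian motion evaluated at such times is well known as the normal inverse Gaussian process \cite{BN}. The joint approximation of increments and cycle lengths is also the first step in \cite{MerRio,BS}. Our contribution is to apply the second coupling to the stopped vector $B$ itself, rather than to the hitting times, which makes the remaining constructions unnecessary.

Throughout, $S=\{S(t),t\geq 0\}$ is a separable process with values in $\mathbb{R}^d$, $|\cdot|$ is the maximum norm and $[\,\cdot\,]$ is the integer part. The conditions below involve only increments, so we adopt the normalization $S(0)=0$, which is implicit in \cite{BS}.

\begin{cond1}[\textbf{A}]
There are random times $0=T_0,T_1,T_2,\ldots$, increasing a.s., for which the cycles
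$$\Bigl(T_j-T_{j-1},\ \bigl\{S(T_{j-1}+t)-S(T_{j-1}),\ 0<t\leq T_j-T_{j-1}\bigr\}\Bigr),\quad j\geq 1,$$
are independent and identically distributed.
\end{cond1}

Our notation follows \cite{BS}:
\begin{itemize}
\item $\tau_k=T_k-T_{k-1}$ and $\xi_k=S(T_k)-S(T_{k-1})$, $k\geq 1$;
\item $\eta_k=\sup\limits_{0\leq t\leq\tau_k}|S(T_{k-1}+t)-S(T_{k-1})|$, $k\geq 1$, so that $|\xi_k|\leq\eta_k$;
\item $\mu=\e\tau_1>0$ and $\varkappa=\mu^{-1}\e\xi_1$;
\item $\sigma^2=\mu^{-1}\di(\xi_1-\varkappa\tau_1)$, where $\di$ denotes the covariance matrix.
\end{itemize}
The matrix $\sigma^2$ may be singular, and $\sigma$ is its nonnegative definite square root.

\begin{cond1}[\textbf{B}]
Both $\e e^{s\tau_1}$ and $\e e^{s\eta_1}$ are finite for some $s>0$.
\end{cond1}

\section{Main result}

\begin{thm1}[Bashtova and Shashkin \cite{BS}]\label{main}
Let {\bf(A)} and {\bf(B)} hold. Then there exist constants $a,b,c>0$ and, on an extension of the probability space, a standard $d$-dimensional Wiener process $\{W_t,t\geq 0\}$ such that
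\begin{equation}\label{goal}
\p\left(\sup_{u\leq t}\bigl|S(u)-\varkappa u-\sigma W_u\bigr|\geq c\log t+x\right)\leq ae^{-bx}
\end{equation}
for all $t\geq 1$ and $x>0$.
\end{thm1}

In particular, $S(t)-\varkappa t-\sigma W_t=O(\log t)$ a.s.\ as $t\to\infty$.

\begin{proof}
We say that a random vector $X$ \emph{has an exponential moment} if $\e e^{\theta|X|}<\infty$ for some $\theta>0$. We call a random function $R$ on $\mathbb{Z}_+$ or $\mathbb{R}_+$ \emph{logarithmic} if there are a constant $c>0$ and a random variable $\Xi\geq 0$ with an exponential moment such that, almost surely,
\begin{equation}\label{log}
|R(u)|\leq c\log(1+u)+\Xi\quad\mbox{for all }u.
\end{equation}
By the Cauchy--Schwarz inequality, a sum of two logarithmic functions is logarithmic, whatever the dependence between them.

Put $Y(u)=S(u)-\varkappa u$. It suffices to find $W$ for which $Y(u)-\sigma W_u$ is logarithmic. Indeed, $\log(1+t)\leq\log t+\log 2$ for $t\geq 1$, so the probability in \eqref{goal} is then at most
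$$\p(\Xi\geq x-c\log 2)\leq 2^{bc}\,\e e^{b\Xi}\,e^{-bx},$$
and $\e e^{b\Xi}<\infty$ for small $b>0$.

A sequence $\{R_n,n\geq 0\}$ is logarithmic whenever
\begin{equation}\label{test}
\e e^{\theta|R_n|}\leq C(1+n)^p,\quad n\geq 0,
\end{equation}
for some $\theta,C>0$ and $p\geq 0$. To see this, take $c=(p+2)/\theta$ and define $\Xi$ by
$$e^{\theta\Xi}=\sum_{n\geq 0}(1+n)^{-p-2}e^{\theta|R_n|}.$$
The sum has finite mean and dominates each of its terms, which gives \eqref{log}.

We use the following case of \cite[Theorem 1.3]{Zait}; see also \cite[Theorem 2]{ZaitICM}.

\begin{thm0}[Zaitsev]
Let $X$ be a centered random vector with identity covariance matrix and an exponential moment. There are $\theta,p>0$ such that, for every $n\geq 2$, one can construct on one probability space independent copies $X_1,\ldots,X_n$ of $X$ and independent centered Gaussian vectors $G_1,\ldots,G_n$ with covariance matrix $\di X$ satisfying
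\begin{equation}\label{zaitsev}
\e\exp\Bigl\{\theta\max_{k\leq n}\Bigl|\sum_{i\leq k}(X_i-G_i)\Bigr|\Bigr\}\leq n^p.
\end{equation}
\end{thm0}

The same holds for an arbitrary covariance matrix. Indeed, unless $X=0$ a.s., we can standardize $X$ on the range of $\di X$, apply the theorem there, and map back. Our first lemma is the standard passage to an infinite time horizon.

\begin{lm1}\label{coupling}
Let $\{Q_n,n\geq 0\}$, $Q_0=0$, be a random walk in $\mathbb{R}^r$ whose steps are centered and have an exponential moment, and let $\Gamma=(\di Q_1)^{1/2}$. On an extension of the probability space there is a standard $r$-dimensional Wiener process $V$ such that $Q_{[u]}-\Gamma V_u$ is logarithmic.
\end{lm1}

\begin{proof}
Cut $\mathbb{N}$ into consecutive blocks of lengths $n_j=2^{2^j}$, $j\geq 0$, and use \eqref{zaitsev} with $X=Q_1$ independently on each block. If $n$ lies in block $j$, then $n_0n_1\cdots n_j\leq n_j^2\leq(1+n)^4$. Hence $R_n=\sum_{i\leq n}(X_i-G_i)$ satisfies $\e e^{\theta|R_n|}\leq(1+n)^{4p}$ and is logarithmic by \eqref{test}.

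Recall the transfer theorem \cite[Theorem 6.10]{Kall}: if $(U',Z')$ is a pair of random elements of Polish spaces and $U$ has the law of $U'$, then an extension of the space carrying $U$ supports $Z$ such that $(U,Z)$ has the law of $(U',Z')$. It lets us take the $X_i$ to be the steps of the given walk. The partial sums of the $G_i$ have the joint law of $\Gamma$ times a standard Wiener process at integer times, so a second transfer gives $V$ with $G_1+\ldots+G_n=\Gamma V_n$ for all $n$. Finally, the variables $\sup_{n\leq u\leq n+1}|V_u-V_n|$ satisfy \eqref{test} with $p=0$, so $V_u-V_{[u]}$ is logarithmic.
\end{proof}

The sequence $(Y(T_k),T_k-\mu k)$ is a random walk in $\mathbb{R}^{d+1}$. Its steps $(\xi_k-\varkappa\tau_k,\tau_k-\mu)$ are centered and have an exponential moment by {\bf(B)}. Apply Lemma \ref{coupling} to it and write $\Gamma V_v=(B_v,A_v-\mu v)$, with $B_v\in\mathbb{R}^d$ and $A_v\in\mathbb{R}$. Then $\di B_1=\mu\sigma^2$, and
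\begin{equation}\label{first}
Y(T_{[v]})-B_v\quad\mbox{and}\quad T_{[v]}-A_v\quad\mbox{are logarithmic.}
\end{equation}
The process $A$ is continuous, starts at zero and tends to $+\infty$ a.s. We can therefore define
$$\rho_n=\inf\{v\geq 0:A_v=n\},\qquad L_n=B_{\rho_n},\qquad n\geq 0.$$

\begin{lm1}\label{walk}
The sequence $(\rho_n,L_n)$ is a random walk started at zero. Its steps have an exponential moment, and
$$\e\rho_1=1/\mu,\qquad \e L_1=0,\qquad \di L_1=\sigma^2.$$
\end{lm1}

\begin{proof}
The $\rho_n$ are increasing finite stopping times for $V$, and $A_{\rho_n}=n$. By the strong Markov property, $\{(B_{\rho_n+v}-L_n,A_{\rho_n+v}-n),v\geq 0\}$ is a copy of $(B,A)$ independent of the history of $V$ up to $\rho_n$. The step $(\rho_{n+1}-\rho_n,L_{n+1}-L_n)$ is the same functional of this copy as $(\rho_1,L_1)$ is of $(B,A)$. Thus the steps are i.i.d.

For $x,\theta>0$ we have
$$\p(\rho_1>x)\leq\p(A_x<1)\leq e^{\theta}\,\e e^{-\theta A_x}=\exp\bigl\{\theta-\theta x(\mu-\theta\,\di(\tau_1)/2)\bigr\},$$
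which decays exponentially in $x$ when $\theta$ is small. If $h>0$ bounds the variances of the coordinates of $B_1$, then by the reflection principle
$$\p(|L_1|>x)\leq\p(\rho_1>x)+\p\Bigl(\sup_{v\leq x}|B_v|>x\Bigr)\leq\p(\rho_1>x)+2de^{-x/(2h)}.$$
So $\rho_1$ and $L_1$ have exponential moments. Since $\e\rho_1<\infty$, Wald's identities for Brownian motion give $\e(A_{\rho_1}-\mu\rho_1)=0$, $\e B_{\rho_1}=0$ and $\di B_{\rho_1}=\e\rho_1\,\di B_1$. These are the three stated equalities, because $A_{\rho_1}=1$ and $\di B_1=\mu\sigma^2$.
\end{proof}

We may now apply Lemma \ref{coupling} to the walk $L$. It gives a standard $d$-dimensional Wiener process $W$ such that
\begin{equation}\label{second}
L_{[u]}-\sigma W_u\quad\mbox{is logarithmic.}
\end{equation}
It remains to compare $Y(u)$ with $L_{[u]}$. The next lemma, a bound of Cram\'{e}r--Lundberg type, says that $Y$ is Lipschitz up to a logarithmic error.

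\begin{lm1}\label{lipschitz}
There are a constant $K>0$ and a logarithmic sequence $\{D_k,k\geq 0\}$ such that, almost surely,
$$|Y(u)-Y(T_k)|\leq K|u-T_k|+D_k\quad\mbox{for all }u\geq 0,\ k\geq 0.$$
\end{lm1}

\begin{proof}
The intervals $[T_{j-1},T_j]$ cover $\mathbb{R}_+$ a.s., and the oscillation of $Y$ on the $j$th one is at most $\zeta_j=2\eta_j+|\varkappa|\tau_j$. Fix $K>\e\zeta_1/\mu$. Then $\zeta_1-K\tau_1$ has negative mean, so by {\bf(B)} there is $\theta>0$ with
$$\e e^{\theta\zeta_1}<\infty,\qquad q:=\e e^{\theta(\zeta_1-K\tau_1)}<1.$$
Let $I(k,j)$ index the cycles lying between $T_k$ and the $j$th cycle. That is, $I(k,j)=\{i:k<i<j\}$ if $j>k$, and $I(k,j)=\{i:j<i\leq k\}$ if $j\leq k$. For $u\in[T_{j-1},T_j]$,
$$|Y(u)-Y(T_k)|\leq\zeta_j+\sum_{i\in I(k,j)}\zeta_i,\qquad |u-T_k|\geq\sum_{i\in I(k,j)}\tau_i.$$
Hence the required inequality holds with
$$D_k=\sup_{j\geq 1}\Bigl(\zeta_j+\sum_{i\in I(k,j)}(\zeta_i-K\tau_i)\Bigr)\geq\zeta_{k+1}\geq 0.$$
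The cycles are independent, $j\notin I(k,j)$, and for fixed $k$ each value of the cardinality $\#I(k,j)$ occurs at most twice. Therefore
$$\e e^{\theta D_k}\leq\sum_{j\geq 1}q^{\#I(k,j)}\,\e e^{\theta\zeta_1}\leq\frac{2\,\e e^{\theta\zeta_1}}{1-q},$$
which is \eqref{test} with $p=0$.
\end{proof}

Lemma \ref{lipschitz} with $k=[v]$ and the triangle inequality give, for all $u,v\geq 0$ simultaneously,
$$|Y(u)-B_v|\leq K|u-A_v|+\Delta(v),$$
where
$$\Delta(v)=|Y(T_{[v]})-B_v|+K|T_{[v]}-A_v|+D_{[v]}.$$
By \eqref{first} and Lemma \ref{lipschitz}, $\Delta$ is logarithmic, say $\Delta(v)\leq c_1\log(1+v)+\Xi_1$. Choose $v=\rho_{[u]}$. Then $A_v=[u]$ and $B_v=L_{[u]}$, so
\begin{equation}\label{compare}
|Y(u)-L_{[u]}|\leq K+c_1\log(1+\rho_{[u]})+\Xi_1.
\end{equation}
A crude bound on $\rho_n$ is enough here. The variable $Z=\sum_{j\geq 1}j^{-2}(\rho_j-\rho_{j-1})$ has finite mean by Lemma \ref{walk}, so $\log(1+Z)$ has an exponential moment. Also $\rho_n\leq n^2Z$, whence
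$$\log(1+\rho_{[u]})\leq 2\log(1+u)+\log(1+Z).$$
Thus \eqref{compare} shows that $Y(u)-L_{[u]}$ is logarithmic. By \eqref{second}, so is $Y(u)-\sigma W_u$, and the theorem is proved.
\end{proof}

We close with the application to stopped sums given in \cite{BS}, where birth and death processes are discussed as well. The summand and the waiting time of a cycle may depend on each other arbitrarily.

\begin{cor1}
Let $(\xi_n,\tau_n)$, $n\geq 1$, be i.i.d.\ vectors in $\mathbb{R}^d\times(0,\infty)$ with an exponential moment. Put $T_n=\tau_1+\ldots+\tau_n$ and $S(t)=\sum_{n\geq 1:\,T_n\leq t}\xi_n$. Then the conclusion of Theorem \ref{main} holds with $\varkappa=\e\xi_1/\e\tau_1$ and $\sigma^2=\di(\xi_1-\varkappa\tau_1)/\e\tau_1$.
\end{cor1}

\begin{proof}
The $n$th cycle is a function of $(\xi_n,\tau_n)$, which gives {\bf(A)}. Since $\eta_n=|\xi_n|$, condition {\bf(B)} holds too.
\end{proof}

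\end{document}
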